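\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,times,fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newtheorem*{atomicity}{Atomicity}
\newtheorem*{causality}{Causality}
\newtheorem*{amenability}{Amenability}

\begin{document}

\title{Random Walks Find Perfect Objects, by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the algorithmic local lemma of Achlioptas and Iliopoulos, under the
same hypothesis and with the same bound on the running time. Earlier proofs attach a witness to
every long trajectory and then count witnesses. Ours looks at a single step of the walk. We add up
the probability of lasting $t$ steps over all starting states whose flaws lie in a given set. This sum
obeys a two-term recurrence, and the theorem follows by induction.
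\end{abstract}

\section{Introduction}

Suppose that we are searching a finite set $\Omega$ for an object that avoids every member of a
family $F$ of nonempty subsets of $\Omega$, called \emph{flaws}. For instance, $\Omega$ may
consist of the vertex colorings of a graph, with one flaw for each way of making an edge
monochromatic. An object lying in no flaw is \emph{flawless}, or perfect. The Lov\'{a}sz Local
Lemma (LLL)~\cite{EL} guarantees that such an object exists if, under some measure on $\Omega$,
each flaw is unlikely and depends on few others. Its proof is a short induction over sets of flaws.

\subsection{Constructive Versions and Their Proofs}

Moser~\cite{Moser} and Moser and Tardos~\cite{MT} showed that for product measures a flawless
object can be found by repeatedly resampling the variables of some flaw that is present. Achlioptas
and Iliopoulos~\cite{AI} then removed both the variables and the measure. Their main theorem says
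that a random walk on an unstructured set $\Omega$ quickly finds a flawless object whenever an
LLL-like condition holds. They prove it by encoding trajectories as labeled forests, splitting flaws
into versions to equalize probabilities, and counting the forests through a branching process.

The theorem has since been generalized and its proof streamlined. The proofs in~\cite{AI16,AIK}
allow arbitrary transition probabilities and weigh each flaw by a ``charge'', while retaining the
forests. Achlioptas, Iliopoulos and Sinclair~\cite{AIS} recast the analysis in terms of matrix norms,
which they sum over witness sequences. Kolmogorov~\cite{Kol} unifies the criteria
of~\cite{AIK,AIS} using randomly sampled witness forests. Harvey and Vondr\'{a}k~\cite{HV},
building on Kolipaka and Szegedy~\cite{KS}, analyze a different rule for choosing flaws by means
of sequences of stable sets. Each of these arguments has to define a witness, bound the probability
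of a witness, and sum over all witnesses.

We show that the theorem of~\cite{AI} needs none of these three steps. Like the LLL itself, it follows
from an induction over sets of flaws. The whole proof is in Section~\ref{sec:proof} and uses no
outside result.

\section{The Framework}\label{sec:framework}

The setting is that of~\cite{AI}. Elements of $\Omega$ are \emph{states}, and
$U(\sigma)=\{f\in F:\sigma\in f\}$ is the set of flaws \emph{present} in state $\sigma$. For every
$f\in U(\sigma)$ we are given a set of \emph{actions} $A(f,\sigma)\subseteq\Omega$, containing some
state different from $\sigma$. The multi-digraph $D$ on $\Omega$ has an arc
$\sigma\xrightarrow{f}\tau$ for each $\tau\in A(f,\sigma)$, so its sinks are the flawless states.
We assume throughout that $D$ is atomic, in the following sense.

\begin{atomicity}
No state has two incoming arcs with the same label. Equivalently, for each flaw $f$ the sets
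$A(f,\sigma)$, $\sigma\in f$, are pairwise disjoint.
\end{atomicity}

\begin{causality}
Put $g\in\Gamma(f)$ if there is an arc $\sigma\xrightarrow{f}\tau$ such that $g\in U(\tau)$ and
either $g=f$ or $g\notin U(\sigma)$. The \emph{causality digraph} $C$ on $F$ has the arcs
$f\to g$ with $g\in\Gamma(f)$.
\end{causality}

\begin{amenability}
For a flaw $f$, let $A_f=\min_{\sigma\in f}|A(f,\sigma)|$.
\end{amenability}

We write $S-f$ for $S\setminus\{f\}$. The definition of $\Gamma$ says that
\begin{equation}\label{eq:cause}
U(\tau)\subseteq (U(\sigma)-f)\cup\Gamma(f)
\qquad\text{for every arc }\sigma\xrightarrow{f}\tau \enspace .
\end{equation}

\begin{definition}
Let $\pi$ be an ordering of $F$. In a flawed state $\sigma$, the \emph{uniform random walk on
$D_\pi$} addresses the greatest flaw $f\in U(\sigma)$ under $\pi$, by moving to a uniformly random
element of $A(f,\sigma)$. In a flawless state it halts.
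\end{definition}

\section{Statement of Results}

The following is the main result of~\cite{AI}, where it is Theorem~2 of the 2014 arXiv version.

\begin{theorem}[Main result]\label{thm:main}
Suppose that positive real numbers $\{\mu_f\}_{f\in F}$ satisfy
\begin{equation}\label{eq:cond}
\theta:=\max_{f\in F}\ \frac{1}{\mu_fA_f}\prod_{g\in\Gamma(f)}(1+\mu_g)<1 \enspace .
\end{equation}
Fix any ordering $\pi$, any starting state $\sigma_1$ and any $s\ge0$. With probability at least
$1-2^{-s}$, the uniform random walk on $D_\pi$ reaches a sink within $(T_0+s)/\delta$ steps, where
$\delta=1-\theta$ and
\[
T_0=\log_2|\Omega|+|U(\sigma_1)|\cdot
\log_2\left(1+\frac{\max_{f\in F}(\mu_fA_f)}{\min_{f\in F}A_f}\right) \enspace .
\]
\end{theorem}

Two features of our proof deserve mention.\medskip

\noindent{\bf No extra assumptions.}
The causality digraph need not be symmetric or strongly connected, it may or may not have
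self-loops, and no commutativity between actions is required.\smallskip

\noindent{\bf No loss.}
We show that the walk takes $t$ or more steps with probability at most
$|\Omega|\,\theta^t\prod_{g\in U(\sigma_1)}(1+\mu_g)$. This is the sharper form of the bound, known
from~\cite{AIK}.

\subsection{Dense Neighborhoods and Shifted Responsibility}

Two relaxations of~\eqref{eq:cond} are also given in~\cite{AI}. One follows the cluster expansion
LLL of Bissacot et al.~\cite{BFPS} and the other follows the lefthanded LLL of
Pegden~\cite{Pegden}. Each is proved there for a recursive walk. Our induction handles both
conditions at once, for the plain walk on $D_\pi$. Nothing in this subsection is needed for
Theorem~\ref{thm:main}.

\begin{definition}[\cite{AI}]\label{def:resp}
Fix $\pi$ and call an arc $f\to g$ \emph{backward} if $g<f$. Given a digraph $R$ on $F$, call an
arc of $C$ \emph{dropped} if it is missing from $R$. We say that $R$ is a \emph{responsibility
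digraph} if every dropped arc $f\to g$ is backward and has the property that $h\to g$ is in $R$
whenever $h\to f$ is in $R$. Let $\Gamma_R(f)$ be the set of out-neighbors of $f$ in $R$.
\end{definition}

Call a set of flaws \emph{closed} if no dropped arc leaves it, and \emph{free} if it spans no backward
arc of $R$. Let $\overline{S}$ be the smallest closed set containing $S$, and let
\[
Z(S)=\sum_{\text{free }I\subseteq S}\ \prod_{g\in I}\mu_g \enspace .
\]

\begin{theorem}\label{thm:refined}
Let $R$ be a responsibility digraph for the ordering $\pi$. Then Theorem~\ref{thm:main} holds for
$\pi$ with $\theta$ and $T_0$ replaced by
\[
\theta=\max_{f\in F}\frac{Z(\Gamma_R(f))}{\mu_fA_f}
\qquad\text{and}\qquad
T_0=\log_2|\Omega|+\log_2 Z\bigl(\overline{U(\sigma_1)}\bigr) \enspace .
\]
\end{theorem}

\begin{remark}
A free set contains no two flaws joined by arcs of $R$ in both directions, and
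$Z(S)\le\prod_{g\in S}(1+\mu_g)$. Hence the hypothesis of Theorem~3 of~\cite{AI} (take $R=C$)
and the hypothesis of Theorem~4 of~\cite{AI} each imply $\theta<1$. Those two theorems concern
other walks and have other expressions for $T_0$, and we do not reprove them as stated. The case
$R=C$ of Theorem~\ref{thm:refined} is due to Kolmogorov~\cite[Theorem~8(a)]{Kol}.
\end{remark}

\section{Comparison to Earlier Work}

\subsection{Trajectories vs.\ Starting States}

An action aimed at one flaw may remove other flaws as a side effect. Consequently, knowing which
flaws each step introduced does not tell us which flaw is addressed next. The proofs
in~\cite{AI,AI16,AIK,AIS} deal with this by looking into the future of the trajectory and deleting
from the record the flaws that will vanish without being addressed. They must then show that the
pruned record still determines the sequence of addressed flaws.

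We keep only an upper bound $S$ on the set of flaws present, and sum over all states consistent with
it. The greatest flaw of $S$ is then either absent, and can be deleted from $S$, or present, and is the
one addressed. Flaws that vanish as a side effect need no attention, because an upper bound stays
valid when they do.

\subsection{What Is Borrowed}

The use of atomicity to gain a factor $1/A_f$ per step, at a one-time cost of $|\Omega|$, comes
from~\cite{AI} and has its origin in Moser's argument~\cite{Moser}. Reading this as a bound on the
probability flowing into a state in one step is the viewpoint of~\cite{HV,AI16,AIK,AIS}. Induction
has been used to sum over witnesses~\cite{KS,HV} and, for commutative algorithms, to bound the
probability of a witness by conditioning on the first step~\cite{HIK}. Deleting one flaw at a time is
how existential local lemmas are proved~\cite{EL,Shearer}. In particular, the two properties of $Z$
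used in Section~\ref{sec:refined} are the standard ones for independence polynomials, and play the
same role in the short existential proofs of Harvey and Vondr\'{a}k~\cite{HVshort}. Replacing
entropy compression by induction is also the theme of Rosenfeld's counting method~\cite{Ros},
which gives existence rather than running times. The new ingredient, as far as we know, is the
quantity $Q_t(S)$ below together with its recurrence, which applies the induction to the walk itself.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $p_t(\sigma)$ be the probability that the walk started at $\sigma$ takes at least $t$ steps. For
$S\subseteq F$ define
\[
Q_t(S)=\sum_{\sigma:\,U(\sigma)\subseteq S}p_t(\sigma)
\qquad\text{and}\qquad
w(S)=\prod_{g\in S}(1+\mu_g) \enspace .
\]

\begin{lemma}\label{lem:rec}
If $t\ge1$ and $f$ is the greatest element of $S$, then
\[
Q_t(S)\le Q_t(S-f)+\frac{1}{A_f}\,Q_{t-1}\bigl((S-f)\cup\Gamma(f)\bigr) \enspace .
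\]
\end{lemma}

\begin{proof}
The states in which $f$ is absent contribute $Q_t(S-f)$ to $Q_t(S)$. In each remaining state
$\sigma$ we have $f\in U(\sigma)\subseteq S$, so the walk addresses $f$ and
\[
p_t(\sigma)\le\frac{1}{A_f}\sum_{\tau\in A(f,\sigma)}p_{t-1}(\tau) \enspace .
\]
Sum this over the remaining states. By atomicity no $\tau$ occurs twice, and by~\eqref{eq:cause}
every $\tau$ that occurs satisfies $U(\tau)\subseteq(S-f)\cup\Gamma(f)$.
\end{proof}

\begin{lemma}\label{lem:bound}
For all $t\ge0$ and $S\subseteq F$, we have $Q_t(S)\le|\Omega|\,\theta^t\,w(S)$.
\end{lemma}

\begin{proof}
Induct on $t$ and, for fixed $t$, on $|S|$. We have $Q_0(S)\le|\Omega|$, while $Q_t(\emptyset)=0$
for $t\ge1$ because the walk halts at flawless states. In all other cases let $f$ be the greatest element
of $S$. By~\eqref{eq:cond}, $w(\Gamma(f))/A_f\le\theta\mu_f$, so Lemma~\ref{lem:rec} and the
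inductive hypothesis give
\[
\frac{Q_t(S)}{|\Omega|}
\le\theta^t\,w(S-f)+\theta^{t-1}\,w(S-f)\,\frac{w(\Gamma(f))}{A_f}
\le\theta^t\,w(S-f)\,(1+\mu_f)=\theta^t\,w(S) \enspace . \qedhere
\]
\end{proof}

To finish, let $t$ be the least integer greater than $(T_0+s)/\delta$. Each $\mu_g$ is at most
$\max_f(\mu_fA_f)/\min_fA_f$, so $|\Omega|\,w(U(\sigma_1))\le2^{T_0}$. Also
$\theta=1-\delta\le2^{-\delta}$. The probability of not reaching a sink within $(T_0+s)/\delta$ steps
is therefore
\begin{equation}\label{eq:final}
p_t(\sigma_1)\le Q_t(U(\sigma_1))\le2^{T_0-\delta t}\le2^{-s} \enspace ,
\end{equation}
which proves Theorem~\ref{thm:main}. \qed

\section{Refinements}\label{sec:refined}

\subsection{Proof of Theorem~\ref{thm:refined}}

We show that $Q_t(S)\le|\Omega|\,\theta^tZ(S)$ for every closed set $S$, by the same induction.
Since $Z\ge1$, the cases $t=0$ and $S=\emptyset$ are as before. Otherwise, let $f$ be the greatest
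element of $S$, and put
\[
S'=(S-f)\cup\Gamma_R(f) \qquad\text{and}\qquad S''=(S-f)\setminus\Gamma_R(f) \enspace .
\]
Dropped arcs are backward, so $S-f$ is closed. The set $\Gamma_R(f)$ is closed by
Definition~\ref{def:resp}, and hence so is $S'$. Moreover $\Gamma(f)\subseteq S'$, because an arc of
$C$ leaving $f$ either belongs to $R$ or is dropped, and in the latter case it ends in $S-f$. As
$Q_{t-1}$ is monotone under inclusion, Lemma~\ref{lem:rec} yields
$Q_t(S)\le Q_t(S-f)+Q_{t-1}(S')/A_f$.

The free subsets of $S$ containing $f$ are obtained by adding $f$ to the free subsets of $S''$. Every
free subset of $S'$ splits into a free subset of $S''$ and a free subset of $\Gamma_R(f)$. Thus
\[
Z(S)=Z(S-f)+\mu_fZ(S'')
\qquad\text{and}\qquad
Z(S')\le Z(\Gamma_R(f))\,Z(S'')\le\theta\mu_fA_f\,Z(S'') \enspace .
\]
Applying the inductive hypothesis to the closed sets $S-f$ and $S'$, we get
\[
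\frac{Q_t(S)}{|\Omega|}\le\theta^tZ(S-f)+\theta^{t-1}\,\frac{Z(S')}{A_f}\le\theta^tZ(S) \enspace .
\]
Now conclude as in~\eqref{eq:final}, with $\overline{U(\sigma_1)}$ in place of $U(\sigma_1)$. \qed

\subsection{Other Walks}

The argument of Section~\ref{sec:proof} also covers two known extensions of
Theorem~\ref{thm:main}.\medskip

\noindent{\bf Changing the ordering.}
As in~\cite{AI}, suppose that step $i$ uses an ordering $\pi_i$, the sequence $\pi_1,\pi_2,\ldots$
being fixed in advance. Define $Q^i_t$ as above for the walk that uses $\pi_i,\pi_{i+1},\ldots$ If $f$ is
greatest in $S$ under $\pi_i$, then Lemma~\ref{lem:rec} holds with $Q^i_t$ in place of $Q_t$ and
$Q^{i+1}_{t-1}$ in place of $Q_{t-1}$. The induction of Lemma~\ref{lem:bound} then runs for all $i$
simultaneously.\smallskip

\noindent{\bf Arbitrary transition probabilities.}
As in~\cite{AIK}, drop atomicity and let the walk address $f$ at $\sigma$ by moving to
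$\tau\in A(f,\sigma)$ with probability $\rho_f(\sigma,\tau)$. Fix a probability measure $\omega>0$ on
$\Omega$, and set
\[
\gamma_f=\max_{\tau\in\Omega}\frac{1}{\omega(\tau)}\sum_{\sigma\in f}\omega(\sigma)\rho_f(\sigma,\tau)
\qquad\text{and}\qquad
Q_t(S)=\sum_{\sigma:\,U(\sigma)\subseteq S}\omega(\sigma)\,p_t(\sigma) \enspace .
\]
In the proof of Lemma~\ref{lem:rec}, each $p_{t-1}(\tau)$ now receives a total coefficient of at most
$\gamma_f\,\omega(\tau)$, and $Q_0\le1$. So, with $\gamma_f$ replacing $1/A_f$
in~\eqref{eq:cond}, the same induction gives $Q_t(S)\le\theta^tw(S)$. Hence, if the starting state is
drawn from a distribution $\nu$ and its flaws always lie in $S$, the walk takes at least $t$ steps with
probability at most $\theta^tw(S)\max_\sigma\nu(\sigma)/\omega(\sigma)$. This gives Theorem~1
of~\cite{AIK}.

\end{document}
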